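\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\B}{\mathfrak B}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\af}{\mathfrak a}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\en}{en}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Integral parafermionic bases]{Integral parafermionic bases of standard modules for quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

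\begin{abstract}
For every untwisted quantum affine algebra and every dominant integral weight of positive level, we construct a quasi-particle basis over $\ZZ[v,v^{-1}]$ of Lusztig's lattice in the standard module. It shows that the lattice is free over the translations and the negative imaginary root vectors, and it gives parafermionic bases over any commutative ring, in particular at all roots of unity and in all characteristics. We also determine the fields over which the parafermionic construction can be carried out in the vacuum space.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Parafermionic conformal field theories go back to A. B. Zamolodchikov and V. A. Fateev \cite{ZF} and D. Gepner \cite{Ge}. Their spaces of states come from the standard modules of affine Lie algebras. By a theorem of J. Lepowsky and R. L. Wilson \cite{LW}, such a module is the tensor product of a Fock space and a vacuum space, and the parafermionic space is the quotient of the latter by the Weyl group translations. Bases of these spaces were found by J. Lepowsky and M. Primc \cite{LP} for $\widehat{\mathfrak{sl}}_2$ and by G. Georgiev \cite{G2} in type $A$. M. Butorac, S. Ko\v zi\'c and M. Primc \cite{BKP} treated all untwisted types, for certain highest weights $m\Lambda_0+n\Lambda_j$, and so proved the character formula of A. Kuniba, T. Nakanishi and J. Suzuki \cite{KNS}. Twisted analogues appear in \cite{OT,BK2}. For general highest weights in type $A$, character formulas with signs are given in \cite{AKS}.

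All of these results are over $\CC$. At generic values of the quantum parameter, parafermions were introduced by J. Ding and B. Feigin \cite{DF}, and quasi-particle bases of some principal subspaces in type $A$ were found by Ko\v zi\'c \cite{Ko}. Over $\A=\ZZ[v,v^{-1}]$ the Lepowsky--Wilson theorem is no longer available. The closest integral result known to us is due to V. Chari and N. Jing \cite{CJ}. They described Lusztig's lattice at level one in types $ADE$, where the parafermionic space has rank one.

Our main result, Theorem \ref{main}, extends the construction of \cite{BKP} to Lusztig's lattice $L_\A$, for all untwisted types and with no restriction on the highest weight $\Lambda$. It states that
$$
\B=\left\{T_\mu\,h\,b_S\,u\ \big|\ \mu\in Q^\vee,\ h\in B_\Hc,\ S\in\Cc'(\Lambda)\right\}
$$
is an $\A$-basis of $L_\A$. Here $u$ is the highest weight vector, $T_\mu$ are the translations in the braid group, and $B_\Hc$ is the set of monomials in the integral imaginary root vectors. The $b_S$ are monomials in divided quasi-particles, whose energies satisfy an explicit system of linear inequalities.

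As $\B$ is a basis of the lattice itself, it stays a basis after any change of the ground ring. This gives parafermionic bases for the Weyl modules at all roots of unity and in all characteristics (Theorem \ref{para}). At $v=1$ it gives a $\ZZ$-basis of the Kostant--Garland lattice. In this generality one has to use Heisenberg coinvariants in place of the vacuum space. Theorem \ref{vac} says exactly when the two agree over a field.

The proof has two parts. First we show that $\B$ spans $L_\A$. We use the filtration by charge-types of B. Feigin and A. Stoyanovsky \cite{FS} and Georgiev \cite{G1}. The new point is that the relations among quasi-particles can be established without division (Lemma \ref{two}). Then we count the elements of $\B$ by working over $\CC$ at $v=1$. Here we use A. Schilling's crystal structure on rigged configurations \cite{S}, and we rebuild the module from its principal subspace, following an idea of \cite{FS,P}. Twisted types are not considered in this paper.

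\section{Preliminaries}

\subsection{Modules of quantum affine algebras}
Let $\g$ be a complex simple Lie algebra with Cartan subalgebra $\h$, simple roots $\al_1,\dots,\al_l$, and coroot and coweight lattices $Q^\vee\subset P^\vee$. Normalize the invariant form so that the shortest roots have square length $2$, and set $d_i=|\al_i|^2/2$, $\al_i^\vee=\al_i/d_i$ and $a_{ij}=(\al_i^\vee,\al_j)$. Fix a dominant integral weight $\Lambda$ of level $k\geq1$ for the untwisted affine Lie algebra $\widehat\g$. Let $\lambda$ be its finite part and put
$$
\lambda_i=(\lambda,\al_i^\vee),\qquad \kappa=k\max_i d_i,\qquad k_i=\kappa/d_i .
$$
Dominance gives
\begin{equation}\label{dom}
(\lambda,\gamma)\leq\kappa|\gamma|^2/2\quad\text{for every coroot }\gamma .
\end{equation}

Write $v_i=v^{d_i}$ and $[n]_x=(x^n-x^{-n})/(x-x^{-1})$. A \emph{unit} is an element $\pm v^m$ of $\A$. Let $U$ be the quantum affine algebra over $\QQ(v)$, let $U_\A$ be Lusztig's divided power form, and let $L=Uu$ be the irreducible module of highest weight $\Lambda$. The weight spaces of $L_\A=U_\A u$ are free over $\A$, and at $v=1$ the lattice $L_\A$ specializes to the standard $\widehat\g$-module $L(\Lambda)$; see \cite{Lu}. A vector of weight $\Lambda-\beta-e\delta$, with $\beta$ in the root lattice of $\g$, has \emph{finite weight} $\lambda-\beta$ and \emph{energy} $e$. All energies in $L$ are nonnegative.

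Let $x_{i,m}^\pm$ and $h_{i,m}$ be the Drinfeld generators \cite{Be}. The central element of $U$ acts as $v^\kappa$. Put
$$
x_i[e]=x^-_{i,-e},\qquad x_i(z)=\sum_{e\in\ZZ}x_i[e]z^e,\qquad h_i(m)=m\,v^{-\kappa|m|/2}h_{i,m}/[m]_{v_i}.
$$
On $L$ we have
\begin{gather}
(z-v_i^{-a_{ij}}w)\,x_i(z)x_j(w)=(v_i^{-a_{ij}}z-w)\,x_j(w)x_i(z),\label{xx}\\
[h_i(m),x_j(w)]=-[a_{ij}]_{v_i^m}\,w^mx_j(w),\label{hx}\\
[h_i(m),h_j(m')]=\delta_{m,-m'}\,m\,v^{-\kappa|m|}[a_{ij}]_{v_i^m}[k_j]_{v_j^m}.\label{hh}
\end{gather}
The currents $x_i(z)$ and $x_j(w)$ commute if $a_{ij}=0$, and $x^+_{i,m}$ commutes with $x_j(w)$ if $i\neq j$. The vector $u$ is killed by all operators which lower the energy, by $x_{i,0}^+$ and by $x_i[0]^{\lambda_i+1}$.

\subsection{Translation operators and imaginary root vectors}
Define
$$
H_i^\pm(z)=\exp\Big(\mp\sum_{m\geq1}h_i(\pm m)\frac{v^{\kappa m}z^{\mp m}}m\Big),\qquad
g_{ij}(y)=\exp\sum_{m\geq1}[a_{ij}]_{v_i^m}\frac{y^m}m .
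$$
Thus $g_{ii}(y)=(1-v_iy)^{-1}(1-v_i^{-1}y)^{-1}$, and $g_{ij}(y)=\prod_{s=1}^{p}(1-v_i^{p+1-2s}y)$ if $a_{ij}=-p\leq0$. By \eqref{hx},
\begin{equation}\label{Hx}
\begin{aligned}
H_i^+(z)x_j(w)&=g_{ij}(v^\kappa w/z)\,x_j(w)H_i^+(z),\\
x_j(w)H_i^-(z)&=g_{ij}(v^\kappa z/w)\,H_i^-(z)x_j(w).
\end{aligned}
\end{equation}
Write $H_i^-(z)=1+\sum_{m\geq1}P_{i,m}z^m$. Let $\Hc$ be the polynomial ring over $\A$ in the $P_{i,m}$, and let $B_\Hc$ be its basis of monomials. Define $\Hc^+$ in the same way from the $H_i^+(z)$. We need three known facts.

\begin{itemize}
\item[(F1)] \cite{Be,Lu} The extended affine braid group acts on $U$. It is generated by $T_1,\dots,T_l$ and a copy $\{T_\mu\}$ of $P^\vee$. The element $T_\mu$ fixes $h_j(m)$ and sends $x^\pm_{j,m}$ to $x^\pm_{j,m\mp(\mu,\al_j)}$, up to a sign independent of $m$. For $\mu\in Q^\vee$ it is implemented by an automorphism $T_\mu$ of $L_\A$, which acts on weights as the Weyl group translation $t_\mu$. These automorphisms form an action of $Q^\vee$.

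\item[(F2)] \cite{Be} The Drinfeld generators with index $i$ generate a copy $U^i$ of $U_{v_i}(\widehat{\mathfrak{sl}}_2)$, which acts on $L$ with level $k_i$. Up to signs and Cartan factors, its Chevalley generators are $\mathsf e_1=x^+_{i,0}$, $\mathsf f_1=x^-_{i,0}$, $\mathsf e_0=x^-_{i,1}$ and $\mathsf f_0=x^+_{i,-1}$. The two Lusztig symmetries $\mathsf T_1=T_i$ and $\mathsf T_0=T_{\omega_i^\vee}T_iT_{\omega_i^\vee}^{-1}$ satisfy $\mathsf T_0\mathsf T_1=T_{\al_i^\vee}$.

\item[(F3)] \cite{CP,BCP} The rings $\Hc$ and $\Hc^+$ preserve $L_\A$. Up to Cartan factors, the $\A$-algebra generated by the divided powers of $\mathsf e_0,\mathsf e_1$ is spanned by products $x^-hx^+$. Here $h\in\Hc^+$, and $x^-$ and $x^+$ are monomials in divided powers of the $x^-_{i,m}$ with $m>0$ and of the $x^+_{i,m}$ with $m\geq0$, respectively.
\end{itemize}
Cartan factors act on weight vectors by units, so they will play no role.

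\subsection{Quasi-particles}
For a sequence of integers $\pi=(\pi_1\geq\dots\geq\pi_n)$ with sum $|\pi|$, in which $e$ occurs $m_e$ times, put $x_i^{(\pi)}=x_i[\pi_1]\cdots x_i[\pi_n]/\prod_e[m_e]_{v_i}!$. The \emph{quasi-particle} $X_{i,n}[e]$ of color $i$, charge $n$ and energy $e$ is defined by
\begin{equation}\label{qp}
X_{i,n}(z)=\sum_eX_{i,n}[e]z^e=\sum_{\pi_1\geq\dots\geq\pi_n}v_i^{\sum_{s<s'}\max(\pi_s-\pi_{s'}-1,0)}\,x_i^{(\pi)}z^{|\pi|}.
\end{equation}
Each coefficient acts on a given vector as a finite sum, and so preserves $L_\A$. At $v=1$ the series becomes $x_i(z)^n/n!$. A \emph{monomial} is a product of quasi-particles. Set $\tau=v_i^{-2}$ and
$$
\Phi_i(z_1,\dots,z_n)=\prod_{s<s'}\frac{1-\tau z_{s'}/z_s}{1-z_{s'}/z_s}\;x_i(z_1)\cdots x_i(z_n).
$$
The next lemma uses only \eqref{xx} with $i=j$ and the fact that each vector is killed by $x_i[e]$ for $e\ll0$.

\begin{lem}\label{fusion}
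\textup{(i)} On each vector, $\Phi_i$ is a symmetric series with exponents bounded below, and
$$
[n]_{v_i}!\,X_{i,n}(z)=\Phi_i(v_i^{n-1}z,v_i^{n-3}z,\dots,v_i^{1-n}z).
$$

\textup{(ii)} A product of divided powers of the $x_i[e]$, with underlying word $x_i[\sigma_1]\cdots x_i[\sigma_n]$, is an $\A$-linear combination of $x_i^{(\pi)}$ with $\pi\geq\sigma$ lexicographically.

\textup{(iii)} On a given vector, $x_i[e]^{(n)}$ acts as an $\A$-linear combination of monomials of color $i$ and total charge $n$.
\end{lem}

\begin{proof}
For $\sigma\in\ZZ^n$ let $\mathsf R_\sigma$ be the symmetrization of $z^\sigma\prod_{s<s'}(z_s-\tau z_{s'})/(z_s-z_{s'})$. The Hall--Littlewood polynomials are $\mathsf P_\pi=\mathsf R_\pi/\prod_e\prod_{s\leq m_e}\frac{1-\tau^s}{1-\tau}$. By \cite[Chapter III, \S\S1--4], they form an $\A$-basis of the symmetric Laurent polynomials, and the coefficient of $\mathsf P_\pi$ in $f$ is the coefficient of $z^\pi$ in $f\prod_{s<s'}(1-z_{s'}/z_s)/(1-\tau z_{s'}/z_s)$.

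(i) By \eqref{xx}, the series $\prod_{s<s'}(z_s-\tau z_{s'})\,x_i(z_1)\cdots x_i(z_n)$ is skew-symmetric. On a vector its exponents are bounded below in $z_n$, hence in all variables, and so it is divisible by the Vandermonde determinant. This proves the first claim. The rule for coefficients gives $\Phi_i=\sum_\pi\mathsf P_\pi\,x_i[\pi_1]\cdots x_i[\pi_n]$. The second claim follows from
$\mathsf R_\pi(1,\tau,\dots,\tau^{n-1})=\tau^{\sum(s-1)\pi_s}\prod_{s\leq n}\frac{1-\tau^s}{1-\tau}$.

(ii) Relation \eqref{xx} gives $x_i[a]x_i[a+1]=\tau x_i[a+1]x_i[a]$ and, for $b>a+1$,
$$
x_i[a]x_i[b]=\tau x_i[b]x_i[a]+\tau x_i[a+1]x_i[b-1]-x_i[b-1]x_i[a+1].
$$
These rules rewrite the word in terms of weakly decreasing words $\pi\geq\sigma$. The $\mathsf R_\sigma$ obey the same rules. Let $n_1,n_2,\dots$ be the exponents of the divided powers. Up to units, the coefficients of the $x_i^{(\pi)}$ are then those of the $\mathsf P_\pi$ in $\mathsf R_\sigma/\prod_p[n_p]_{v_i}!$. This Laurent polynomial has coefficients in $\A$, as one sees by symmetrizing first within each block of $n_p$ variables.

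(iii) All terms of $X_{i,n}[ne]$ other than $x_i[e]^{(n)}$ are products of smaller divided powers. Use induction on $n$.
\end{proof}

We recall two vanishing theorems. The first is due to Ding and T. Miwa \cite{DM}: on $L$, the series $\Phi_i$ vanishes when $k_i+1$ of its variables form a geometric progression of ratio $v_i^2$. In particular $X_{i,n}(z)=0$ on $L$ for $n>k_i$. The second is the wheel condition of B. Enriquez \cite{En}; the identity needed for it in type $G_2$ is proved in \cite{DJ}. It says that, for $a_{ij}=-p<0$, the series
\begin{equation}\label{wheel}
\prod_s(z_s-v_i^pw)\,\Phi_i(z_1,\dots,z_n)x_j(w)=\prod_s(v_i^pz_s-w)\,x_j(w)\Phi_i(z_1,\dots,z_n)
\end{equation}
vanishes when $p+1$ of the $z_s$ equal $v_i^pw,v_i^{p-2}w,\dots,v_i^{-p}w$.

\begin{lem}\label{exch}
Suppose that $i\neq j$ and $n\geq-a_{ij}$, or that $i=j$ and $n=k_i$. There is a unit $c$, equal to $1$ if $i=j$, such that on $L$
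$$
z^{-a_{ij}}g_{ij}(v_i^nw/z)\,X_{i,n}(z)x_j(w)=c\,w^{-a_{ij}}g_{ij}(v_i^nz/w)\,x_j(w)X_{i,n}(z).
$$
\end{lem}

\begin{proof}
The case $a_{ij}=0$ is clear. Put $z_s=v_i^{n+1-2s}z$. Let $a_{ij}=-p<0$. On a vector, the series \eqref{wheel} has exponents bounded below in both $z$ and $w$. By the wheel condition it is divisible, within such series, by $\prod_{s\leq n-p}(z_s-v_i^pw)$. After cancellation, the factors with $s>n-p$ remain on the left and those with $s\leq p$ remain on the right. Up to units these are the stated factors.

For $i=j$, the symmetry of $\Phi_i$ shows that $\Phi_i(z_1,\dots,z_n,w)/[n]_{v_i}!$ equals
$$
\frac{1-v_i^{-n-1}w/z}{1-v_i^{n-1}w/z}\,X_{i,n}(z)x_i(w)=\frac{1-v_i^{-n-1}z/w}{1-v_i^{n-1}z/w}\,x_i(w)X_{i,n}(z).
$$
By \cite{DM} it is divisible by $(z-v_i^{n+1}w)(z-v_i^{-n-1}w)$. Cancel this factor.
\end{proof}

\subsection{Admissible configurations}
A \emph{string} is a triple $a=(i_a,n_a,J_a)$ consisting of a color, a charge $n_a\geq1$ and a \emph{rigging} $J_a\in\ZZ$. A \emph{configuration} $S$ is a finite multiset of strings. For $r\geq1$ put
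$$
K_{ab}=(\al_{i_a}^\vee,\al_{i_b}^\vee)\min(d_{i_a}n_a,d_{i_b}n_b),\qquad
\gamma_r(S)=\sum_{a\in S,\ d_{i_a}n_a\geq r}\al_{i_a}^\vee .
$$
The integer $K_{ab}$ equals $2\min(n_a,n_b)$ for equal colors and is nonpositive otherwise. Define $\beta(S)=\sum_an_a\al_{i_a}=\sum_r\gamma_r(S)$ and
\begin{equation}\label{energy}
\en S=\sum_{a\in S}J_a+\frac12\sum_{a,b\in S}K_{ab}=\sum_{a\in S}J_a+\frac12\sum_{r\geq1}|\gamma_r(S)|^2 .
\end{equation}
We call $S$ \emph{admissible} if
\begin{equation}\label{adm}
J_a\geq-\lambda_{i_a}\ \text{ for all }a\in S\qquad\text{and}\qquad\en B\geq0\ \text{ for all }B\subset S .
\end{equation}
Let $\Cc(\lambda)$ be the set of admissible configurations. Let $\Cc(\Lambda)$ and $\Cc'(\Lambda)$ be its subsets defined by $n_a\leq k_{i_a}$ for all $a$ and by $n_a<k_{i_a}$ for all $a$, respectively.

Fix any total order on the pairs $(i,n)$. List the strings of $S$ as $a_1,\dots,a_s$ so that the pairs weakly decrease, and so that the riggings weakly decrease among equal pairs. Writing $X_a=X_{i_a,n_a}$, set
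\begin{equation}\label{bS}
b_S=X_{a_1}[e_1]\cdots X_{a_s}[e_s],\qquad e_p=J_{a_p}+n_{a_p}+\sum_{p'>p}K_{a_pa_{p'}} .
\end{equation}
The vector $b_Su$ has weight $\Lambda-\beta(S)-(\en S)\delta$.

\begin{lem}\label{cluster}
Adjoining strings $(i,k_i,J)$ with $J\geq-\lambda_i$ to an element $S'\in\Cc'(\Lambda)$ gives an element $S\in\Cc(\Lambda)$.
\end{lem}

\begin{proof}
Subsets of $S$ are of the same form, so it suffices to prove $\en S\geq0$. For $r=\kappa,\dots,1$ we build a partition $\Pi_r$ of $\{a\in S\mid d_{i_a}n_a\geq r\}$. Start with the blocks of $\Pi_{r+1}$, if there are any, and with the new strings as singletons. Then merge two blocks $B,B'$ as long as there are two with $(\gamma_1(B),\gamma_1(B'))<0$. The sum of two positive coroots with negative product is a coroot, and it is no longer than either of them. Hence $\gamma_1$ of each block is a positive coroot.

For a block $B$ of $\Pi_1$, the vector $\gamma_r(B)$ is the sum of the coroots of the blocks of $\Pi_r$ inside $B$. The coroots of distinct blocks of $\Pi_r$ have nonnegative products. So \eqref{energy} gives $\en S\geq\sum_{B\in\Pi_1}\en B$. If $B\subset S'$, then $\en B\geq0$. Otherwise $B$ contains a block of every $\Pi_r$, so $|\gamma_r(B)|\geq|\gamma|$ for $r\leq\kappa$, where $\gamma=\gamma_1(B)$. Then $\en B\geq-(\lambda,\gamma)+\kappa|\gamma|^2/2\geq0$ by \eqref{dom}.
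\end{proof}

The same argument shows that in \eqref{adm} it is enough to test those $B$ for which $\gamma_1(B)$ is a coroot.

The set $\Cc(0)$ consists of all configurations with nonnegative riggings. The quasi-particle bases for vacuum modules \cite{FS,G1,Bu1,Bu2,Bu3,BK1} give the identity
\begin{equation}\label{euler}
\sum_{S\in\Cc(0)}q^{\en S}e^{-\beta(S)}=\prod_{\al>0}\prod_{m\geq1}(1-q^me^{-\al})^{-1}.
\end{equation}

We also need the crystal operators on rigged configurations. Suppose that the least rigging $x$ of color $i$ in $S$ is negative, and choose $a=(i,n,x)\in S$ with $n$ minimal. The operator $\tilde e_i$ replaces $a$ by $a'=(i,n-1,x+1)$, which is deleted if $n=1$, and it adds $K_{ab}-K_{a'b}$ to the rigging of every other string $b$. The operator $\tilde f_i$ makes the opposite move on a longest string of color $i$ with the least rigging if that rigging is nonpositive, and on the empty string $(i,0,0)$ otherwise.

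Let $S_0\in\Cc(0)$, let $N$ be large and let $\rho$ be the Weyl vector. Then the configurations obtained from $S_0$ by the $\tilde f_i$, without violating the bounds $J_a\leq N-\sum_bK_{ab}$, form the crystal of the irreducible $\g$-module $V(N\rho-\beta(S_0))$. This is \cite[Theorem 3.7]{S} in types $ADE$. The other types follow by folding, as in \cite[Section 3]{SS}. One replaces $(i,n,J)$ by the strings $(i',d_in,d_iJ)$, where $i'$ runs over the nodes above $i$ in the simply laced algebra of which $\g$ is the fixed subalgebra. This turns $\tilde f_i$ into $\prod_{i'}\tilde f_{i'}^{d_i}$, and \cite[Theorem 5.1]{Ka} applies.

\begin{lem}\label{count}
Coefficientwise,
$$
\sum_{S\in\Cc(\lambda)}q^{\en S}e^{\lambda-\beta(S)}\leq\ch V(\lambda)\prod_{\al>0}\prod_{m\geq1}(1-q^me^{-\al})^{-1}.
$$
\end{lem}

\begin{proof}
We first show that $\tilde e_i$ preserves $\en S$ and the second condition in \eqref{adm}. Let $a=(i,n,x)$ be the string that is moved. If $n=1$, then $x=-1$, because $\en\{a\}\geq0$. It follows from the definitions that subsets containing $a$ keep their energy.

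Let $a\notin B$ and put $f(p)=\sum_{b\in B}K_{(i,p),b}$. The energy of $B$ changes by $D=f(n)-f(n-1)$, and we may assume $D\leq-1$. Let $c=(i,m,J)$ be a longest string of color $i$ in $B$ with $m<n$. If there is none, take $m=J=0$. Then $J\geq x+1$. On $[m,n]$ the terms of $f$ of color $i$ are linear and the other terms are convex. Hence $f(n)-f(m)\leq(n-m)D\leq D-(n-m-1)$. Therefore
$$
0\leq\en\big((B\setminus\{c\})\cup\{a\}\big)=\en B+(x-J)+(n-m)+f(n)-f(m)\leq\en B+D ,
$$
as required.

After the move, the strings of color $i$ have riggings at least $x+1$, and at least $x+2$ if their charge is at least $n$. So $\tilde f_i$ undoes $\tilde e_i$, and $\tilde e_i$ can be applied exactly $-x$ times.

Now fix $\beta(S)$ and $\en S$. Only finitely many configurations are involved, so one large $N$ serves for all of them. Each $S\in\Cc(\lambda)$ is raised by the $\tilde e_i$ to some $S_0\in\Cc(0)$ of the same energy. Thus $S$ lies in the crystal of $V(\eta)$, where $\eta=N\rho-\beta(S_0)$, and $\varepsilon_i(S)\leq\lambda_i$ for all $i$. By the tensor product rule, the number of such elements of weight $\eta-\xi$ is the multiplicity of $V(\lambda+\eta-\xi)$ in $V(\lambda)\otimes V(\eta)$. This is at most $\dim V(\lambda)_{\lambda-\xi}$. Sum over $S_0$ and use \eqref{euler}.
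\end{proof}

\subsection{Vertex operator formula}
The \emph{principal subspace} $W_\A\subset L_\A$ is the $\A$-span of all monomials applied to $u$. It is stable under all $x_i[e]^{(n)}$ by Lemma \ref{fusion}(iii), and under $\Hc^+$ by \eqref{Hx} and Lemma \ref{fusion}(i). Note that $x_i^{(\pi)}u=0$ unless $\pi$ is nonnegative and has at most $\lambda_i$ zeros. Hence
\begin{equation}\label{init}
X_{i,n}(z)u\in z^{n-\lambda_i}W_\A[[z]].
\end{equation}
Let $\partial_i$ act on vectors of finite weight $\xi$ as $(\xi,\al_i^\vee)$, and put
\begin{equation}\label{Adef}
A_i(z)=H_i^-(z)X_{i,k_i}(z)H_i^+(z)z^{\partial_i-k_i}.
\end{equation}
Since $v_i^{k_i}=v^\kappa$ and $k_i\geq-a_{ij}$, Lemma \ref{exch} and \eqref{Hx} give units $c_{ij}$ with
\begin{equation}\label{Ax}
A_i(z)x_j(w)=c_{ij}\,w^{-a_{ij}}x_j(w)A_i(z).
\end{equation}
The next lemma is the form of the Lepowsky--Primc formula \cite{LP} that we need; cf.\ \cite{DF}.

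\begin{lem}\label{vof}
On $W_\A$ we have $A_i(z)=T_{-\al_i^\vee}D_i$, where $D_i$ acts on each weight space by a unit.
\end{lem}

\begin{proof}
By \eqref{init}, $A_i(z)u$ is a power series. Its constant term is the extremal vector $x_i[1]^{(k_i-\lambda_i)}x_i[0]^{(\lambda_i)}u$. This vector and $T_{-\al_i^\vee}u$ generate the same rank one weight space of $L_\A$, so they differ by a unit. By \eqref{Ax} and (F1), we can choose $D_i$ so that $B(z)=D_i^{-1}T_{\al_i^\vee}A_i(z)$ commutes with all $x_j(w)$ and $B(z)u=u+\sum_{p>0}u_pz^p$.

The vector $u_p$ has weight $\Lambda-p\delta$, and it lies in $U^iu$ by (F2). Like $u$, it is killed by $\mathsf e_0$ and by $\mathsf f_1^{\lambda_i+1}$. By integrability it is then also killed by $\mathsf e_1$. Since $U^iu$ is irreducible, $u_p=0$. Hence $B(z)=1$ on $W_\A$.
\end{proof}

\section{Quasi-particle bases of standard modules}

\subsection{Spanning sets for principal subspaces}

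\begin{lem}\label{two}
For all pairs $a=(i,n)$ and $b=(j,m)$ there are series $\chi_{ab}(y,y')\in y^{-K_{ab}}\A[[y'/y]]^\times$ with the following property. For every $u'\in L$, the coefficients of
\begin{equation}\label{diff}
\big(\chi_{ab}(y,y')X_a(y)X_b(y')-\chi_{ba}(y',y)X_b(y')X_a(y)\big)u'
\end{equation}
vanish if $i\neq j$. If $i=j$, they are $\A$-linear combinations of vectors $b'u'$, where $b'$ is a monomial of color $i$ and total charge $m+n$ which contains a charge greater than $\max(m,n)$.
\end{lem}

\begin{proof}
We may assume $d_in\geq d_jm$. Then $K_{ab}=a_{ij}m$ and $n\geq-a_{ij}$. With $c$ as in Lemma \ref{exch}, put
$$
G(x)=\prod_{s=1}^mg_{ij}(v_i^nv_j^{m+1-2s}x),\quad\chi_{ab}(y,y')=y^{-K_{ab}}G(y'/y),\quad\chi_{ba}=c^m\chi_{ab}.
$$
This is consistent for $a=b$. Apply Lemma \ref{exch} to each variable of $\Phi_j(w_1,\dots,w_m)$ and specialize as in Lemma \ref{fusion}(i). We find that \eqref{diff} vanishes if $i\neq j$, and also if $i=j$ and $n=k_i$.

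Now let $i=j$, with $n\geq m$ arbitrary. Consider the $\QQ(v)$-algebra with generators $x_i[e]$ and relations \eqref{xx}. Let $V$ be its module generated by a vector $\mathbf1$ subject to $x_i[e]\mathbf1=0$ for $e\leq0$. Let $V_\A$ be the $\A$-span of the vectors $x_i^{(\pi)}\mathbf1$, where $\pi$ is a partition. It is stable under divided powers by Lemma \ref{fusion}(ii). Let $I\subset V_\A$ be the $\A$-span of the vectors $b'\mathbf1$, where the monomial $b'$ contains a charge greater than $n$.

We claim that $V_\A/I$ is spanned by those $x_i^{(\pi)}\mathbf1$ with $m_e+m_{e+1}\leq n$ for all $e$. Suppose that $p=m_e+m_{e+1}>n$. Write $x_i^{(\pi)}=x_i^{(\pi')}x_i^{(\sigma)}x_i^{(\pi'')}$, where $\sigma$ consists of all parts $e+1$ and $e$. By Lemma \ref{fusion}(iii),
$$
x_i^{(\pi')}\,X_{i,p}[\,|\sigma|\,]\,x_i^{(\pi'')}\mathbf1\in I .
$$
The sequence $\sigma$ is the lexicographically least one occurring in $X_{i,p}[\,|\sigma|\,]$, and its coefficient in \eqref{qp} is $1$. By Lemma \ref{fusion}(ii), $x_i^{(\pi)}\mathbf1$ is therefore congruent modulo $I$ to an $\A$-linear combination of such vectors with greater partitions of the same size. The claim follows by induction.

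Map $V$ to the irreducible $U_{v_i}(\widehat{\mathfrak{sl}}_2)$-module of highest weight $n\Lambda_0$, sending $\mathbf1$ to the highest weight vector. This map kills $I$ by \cite{DM}. The images of the spanning vectors in the claim are linearly independent, because they are so at $v=1$ by \cite{FS}. Hence $V_\A/I$ embeds in this module. There the level is $n$, so \eqref{diff} vanishes. It follows that for $u'=\mathbf1$ the coefficients of \eqref{diff} lie in $I$.

Finally, given $u'\in L$ and $M\gg0$, there is a homomorphism $V\to L$ with $\mathbf1\mapsto u'$ under which $x_i(z)$ acts as $z^Mx_i(z)$. It multiplies both terms of \eqref{diff} by $y^{nM}y'^{mM}$, and the lemma follows.
\end{proof}

The \emph{charge-type} of a monomial or a configuration is the $l$-tuple of partitions $\nu=(\nu^1,\dots,\nu^l)$ formed by its charges of each color. Write $\nu'\geq\nu$ if, for every $i$, the partition $\nu'^i$ has the same size as $\nu^i$ and is lexicographically at least $\nu^i$.

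\begin{pro}\label{straight}
Let $b$ be a monomial of charge-type $\nu$. For any choice of the order in \eqref{bS}, the vector $bu$ is an $\A$-linear combination of vectors $b_Su$ with $S\in\Cc(\lambda)$ of charge-type at least $\nu$.
\end{pro}

\begin{proof}
Let $Y$ be the quotient of $W_\A$ by the $\A$-span of all monomial vectors of charge-type greater than $\nu$ and of all $b_Su$ with $S\in\Cc(\lambda)$ of charge-type $\nu$. By downward induction on $\nu$, it suffices to show that $bu$ vanishes in $Y$.

List the pairs of $\nu$ as $a_1,\dots,a_s$, in any order, and fix an energy $e$. Let $F$ be the part of total degree $e$ of $X_{a_1}(y_1)\cdots X_{a_s}(y_s)u$, with coefficients taken in $Y$. Energies in $L$ are nonnegative, so $F\in y_1^eY[[y_2/y_1,\dots,y_s/y_{s-1}]]$. Put
$$
G=F\prod_{p<p'}\chi_{a_pa_{p'}}(y_p,y_{p'}).
$$
By Lemma \ref{two}, $G$ does not change when the pairs $(a_p,y_p)$ are permuted.

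Suppose that $\prod_py_p^{J_p+n_{a_p}}$ occurs in $G$, and let $S$ be the configuration with these riggings $J_p$. The form of $F$ and of the factors $\chi$ gives, for every $r$,
$$
\sum_{p\geq r}(J_p+n_{a_p})+\sum_{r\leq p<p'}K_{a_pa_{p'}}\geq0 .
$$
The left side is the energy of the subset $\{a_r,\dots,a_s\}$ of $S$. Also $J_s\geq-\lambda_{i_{a_s}}$ by \eqref{init}. Any subset of $S$ can be placed at the end of the list, so $S$ is admissible. In particular $G$ is a polynomial.

Assume that $G\neq0$. List the pairs as in \eqref{bS}, and take the term of $G$ for which $(J_s,\dots,J_1)$ is lexicographically least. By the symmetry of $G$, its riggings weakly decrease among equal pairs. Multiplication by $y_{p'}/y_p$ with $p<p'$ increases exponents in this lexicographic order. Hence the coefficient of the chosen term is a unit times the coefficient of $\prod_py_p^{e_p}$ in $F$, with $e_p$ as in \eqref{bS}. The latter coefficient is $b_Su$, which vanishes in $Y$. This is a contradiction. So $G=0$, and $F=0$ for every listing because the factors $\chi$ are invertible.
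\end{proof}

\subsection{Spanning sets for standard modules}

\begin{lem}\label{lattice}
We have $L_\A=\sum_{\mu\in Q^\vee}T_\mu W_\A$.
\end{lem}

\begin{proof}
Denote the sum by $L'$. It is contained in $L_\A$, and it is stable under all $T_\mu$ with $\mu\in Q^\vee$ and all $x_j[e]^{(n)}$.

Fix $i$. Let $M$ be the $\A$-span of the monomial vectors without the color $i$. It is killed by the $x^+_{i,m}$ with $m\geq0$, and it is stable under $\Hc^+$. By (F3), the $\A$-module $M_0$ generated from $M$ by the divided powers of $\mathsf e_0,\mathsf e_1$ lies in $W_\A$.

Let $M'$ be any weight-graded $\A$-submodule stable under these divided powers, and put $\Dc_sM'=\sum_n\mathsf f_s^{(n)}M'$ for $s=0,1$. By the commutation relations, $\Dc_sM'$ is stable under the divided powers of $\mathsf e_0$, $\mathsf e_1$ and $\mathsf f_s$, and hence under $\mathsf T_s^{\pm1}$. Conjugation by $\mathsf T_0$ turns $\mathsf f_0$ into $\mathsf e_0$, up to a sign and a Cartan factor. So (F2) gives
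$$
\Dc_0\Dc_1M'=\mathsf T_0\Dc_0\mathsf T_1\Dc_1M'=\sum_{n,n'}\mathsf e_0^{(n)}\,T_{\al_i^\vee}\,\mathsf f_1^{(n')}M' .
$$
Both $\mathsf e_0$ and $\mathsf f_1$ are modes of $x_i(z)$. Hence the increasing union $\bigcup_N(\Dc_0\Dc_1)^NM_0$ lies in $L'$. This union is stable under Lusztig's form of $U^i$ and contains $M$. It therefore contains $W_\A$, by Proposition \ref{straight} for an order which puts the color $i$ on the left. Thus $(x^+_{i,m})^{(n)}W_\A\subset L'$ for all $m$ and $n$. By (F1), $L'$ is stable under all $(x^\pm_{i,m})^{(n)}$.

It remains to treat the Chevalley generators $E_0,F_0$ of $U$. Consider all weight-graded $\A$-submodules of integrable $U$-modules which are stable under all $(x^\pm_{i,m})^{(n)}$. Let $\mathcal S$ be the set of elements of $U$ which preserve each of them. The automorphisms $T_1^{\pm1},\dots,T_l^{\pm1}$ preserve $\mathcal S$, because they are implemented by operators preserving such submodules. The $T_\mu$ with $\mu\in P^\vee$ preserve $\mathcal S$, because twisting by $T_\mu$ preserves this class of submodules. So the extended braid group preserves $\mathcal S$. For a long simple root $\al_j$ there is an element $x$ of the extended affine Weyl group with $x\al_j=\al_0$. Then $T_x(E_j)=E_0$ and $T_x(F_j)=F_0$ by \cite{Lu}. Hence $E_0^{(n)},F_0^{(n)}\in\mathcal S$, and $L'$ is a $U_\A$-submodule containing $u$.
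\end{proof}

\begin{lem}\label{span}
The family $\B$ spans $L_\A$ over $\A$.
\end{lem}

\begin{proof}
By Lemma \ref{lattice}, it suffices to show that the span of $\B$ contains $W_\A$. We use induction on the total charge. The family $\B$ depends only on the order of the pairs $(i,n)$ with $n<k_i$, so we may place the pairs $(i,k_i)$ above these. By Proposition \ref{straight}, $W_\A$ is then spanned by the $b_Su$ with $S\in\Cc'(\Lambda)$ and by vectors $X_{i,k_i}[e]u'$, where $u'\in W_\A$ has smaller total charge. By Lemma \ref{vof},
$$
X_{i,k_i}(z)u'=H_i^-(z)^{-1}\,T_{-\al_i^\vee}D_i\,z^{k_i-\partial_i}H_i^+(z)^{-1}u' .
$$
The induction hypothesis applies to the coefficients of $H_i^+(z)^{-1}u'$. The span of $\B$ is stable under $\Hc$ and the translations, so the lemma follows.
\end{proof}

\subsection{The main theorem}
For $S\in\Cc'(\Lambda)$ put
\begin{equation}\label{Delta}
\begin{aligned}
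\Delta(S)&=\en S-\frac{|\lambda-\beta(S)|^2-|\lambda|^2}{2\kappa}\\
&=\sum_{a\in S}J_a+\frac{(\lambda,\beta(S))}\kappa+\frac12\sum_{r=1}^\kappa\Big|\gamma_r(S)-\frac{\beta(S)}\kappa\Big|^2 .
\end{aligned}
\end{equation}
As $\gamma_\kappa(S)=0$, the last sum is a positive definite quadratic form in the numbers of strings of each color and charge. The riggings are bounded below. So only finitely many $S$ have $\Delta(S)$ below a given bound. The element $T_\mu hb_Su$ of $\B$ has finite weight $\xi=\lambda-\beta(S)+\kappa\mu$ and energy
\begin{equation}\label{parab}
\Delta(S)+\deg h+\frac{|\xi|^2-|\lambda|^2}{2\kappa},\qquad\text{where }\deg P_{i,m}=m .
\end{equation}
Hence $\B$ has finitely many elements of each energy.

\begin{thm}\label{main}
For every untwisted quantum affine algebra and every dominant integral weight $\Lambda$ of positive level, the vectors
$$
T_\mu\,h\,b_S\,u,\qquad\mu\in Q^\vee,\quad h\in B_\Hc,\quad S\in\Cc'(\Lambda),
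$$
form a basis of $L_\A$ over $\ZZ[v,v^{-1}]$.
\end{thm}

\begin{proof}
By Lemma \ref{span}, it suffices to show that the number of triples $(\mu,h,S)$ of each weight is the multiplicity of that weight in $L(\Lambda)$. So for the rest of the proof we work over $\CC$ at $v=1$. We construct a $\widehat\g$-module with a basis indexed by these triples, and we identify it with $L(\Lambda)$.

\emph{Step 1: a module for half of the algebra.} Let $\af=\mathfrak n_-\otimes\CC[t,t^{-1}]$ and $\widehat\h=\h\otimes\CC[t,t^{-1}]\oplus\CC c$. Let $N=U(\af)u$ inside the generalized Verma module induced from $V(\lambda)$. By the Poincar\'e--Birkhoff--Witt theorem, the character of $N$ is the right side in Lemma \ref{count}. The $\af$-module $N$ does not depend on the level, and each of its weight spaces embeds in the standard module when the level is large. So Proposition \ref{straight} holds in $N$. By Lemma \ref{count}, the $b_Su$ with $S\in\Cc(\lambda)$ form a basis of $N$.

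Let $I\subset N$ be spanned by the monomial vectors containing some $X_{i,n}[e]$ with $n>k_i$. By Proposition \ref{straight}, $I$ is spanned by the basis vectors of this form. So $N/I$ has a basis indexed by $\Cc(\Lambda)$. The space $I$ is stable under $\af$ and $\h\otimes\CC[t]$. Induce $N/I$ to $\af+\widehat\h$ at level $k$. We obtain a module $M=\Hc_\CC\otimes N/I$ on which $x_i(z)^{k_i+1}=0$.

For $i\neq j$ and all $n$ we have on $M$
\begin{gather}
(z-w)^{-a_{ij}}[X_{i,n}(z),x_j(w)]=0,\label{loc}\\
X_{i,n-1}(z)x_i(w)=nX_{i,n}(z)+(w-z)\tfrac{d}{dz}X_{i,n}(z)+O\big((w-z)^2\big).\label{taylor}
\end{gather}
Equation \eqref{taylor} is Taylor's formula. Equation \eqref{loc} holds in the generalized Verma module, of which $M$ is a subquotient, by the commutator formula for vertex operators. Indeed, the Serre relations show that $x_j[-m]x_i[1]^n$ kills the vacuum vector for $m\geq-a_{ij}$. By \eqref{loc}, and by \eqref{taylor} with $n=k_i+1$, Lemma \ref{exch} holds on $M$ for $n=k_i$, with $c=(-1)^{a_{ij}}$.

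\emph{Step 2: freeness.} Define $A_i(z)$ on $M$ by \eqref{Adef}. It satisfies \eqref{Ax} with $c_{ij}=(-1)^{a_{ij}}$. By \eqref{hx} and \eqref{hh}, it commutes with $h_j(m)$ for $m\neq0$. As $A_i(z)u$ is a power series, it follows that $A_i(z)=\sum_{p\geq0}A_{i,p}z^p$ on $M$. These relations and $k_ja_{ij}=k_ia_{ji}$ give
$$
A_{i,p}A_{j,p'}=(-1)^{k_ja_{ij}}A_{j,p'}A_{i,p}.
$$
The induction in the proof of Lemma \ref{span}, with $A_i(z)$ in place of $T_{-\al_i^\vee}D_i$, shows that $M$ is spanned by the vectors
\begin{equation}\label{free}
\prod_{i,p}A_{i,p}^{m_{i,p}}\;h\,b_S\,u,\qquad h\in B_\Hc,\quad S\in\Cc'(\Lambda).
\end{equation}
On a vector of finite weight $\lambda-\beta$, the operator $A_{i,p}$ subtracts $k_i\al_i$ from the finite weight and adds $p-\lambda_i+k_i+(\beta,\al_i^\vee)$ to the energy. By \eqref{energy}, adjoining the string $(i,k_i,p-\lambda_i)$ to a configuration in $\Cc(\Lambda)$ has the same effect. By Lemma \ref{cluster}, the vectors \eqref{free} are therefore in a weight preserving bijection with $B_\Hc\times\Cc(\Lambda)$. So they form a basis of $M$.

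\emph{Step 3: the space $\Lc$.} Divide $M$ by the images of all $A_{i,p}$ with $p>0$, and then invert the operators $A_i=A_{i,0}$. By Step 2, the resulting space $\Lc$ has the basis $A_1^{m_1}\cdots A_l^{m_l}hb_Su$ with $m_i\in\ZZ$. Since $A_i$ acts on weights as $t_{-\al_i^\vee}$, this basis has the same weights as $\B$. The rule $x_j(w)\mapsto(-w)^{-a_{ij}}x_j(w)$ defines an automorphism of $\af$, so the action of $\af+\widehat\h$ extends to $\Lc$. Relations \eqref{loc} and \eqref{taylor} remain valid, and $A_i(z)=A_i$ on $\Lc$.

Define
$$
y_i(z)=\sum_my_{i,m}z^{-m}=z^2A_i^{-1}H_i^-(z)X_{i,k_i-1}(z)H_i^+(z)z^{\partial_i-k_i}.
$$
The operator $y_{i,m}$ has weight $\al_i+m\delta$, and $[h_j(m),y_i(z)]=a_{ji}z^my_i(z)$. By \eqref{Hx}, \eqref{Ax} and \eqref{loc}, $y_i(z)$ commutes with $x_j(w)$ for $j\neq i$. For $j=i$, \eqref{Hx} and \eqref{Ax} give
\begin{gather*}
[y_i(z),x_i(w)]=z^2\big((z-w)^{-2}-(-w+z)^{-2}\big)\Theta(z,w),\\
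\Theta(z,w)=A_i^{-1}H_i^-(z)X_{i,k_i-1}(z)x_i(w)H_i^+(z)z^{\partial_i-k_i},
\end{gather*}
where binomials are expanded in nonnegative powers of the second summand. Put $h_i(0)=\partial_i$ and $h_i(z)=\sum_mh_i(m)z^{-m}$. Substituting $X_{i,k_i}(z)=H_i^-(z)^{-1}A_iz^{k_i-\partial_i}H_i^+(z)^{-1}$ into \eqref{taylor}, we get
$$
\Theta(z,w)=k_iw/z+(1-w/z)h_i(z)+O\big((w-z)^2\big).
$$
It follows that
$$
[y_i(z),x_i(w)]=h_i(z)\sum_{m\in\ZZ}(w/z)^m+k_i\sum_{m\in\ZZ}m(w/z)^m .
$$
Thus the $y_{i,m}$ have the same brackets with $\widehat\h$ and with the $x_j[e]$ as the elements $x^+_{i,m}$ of $\widehat\g$ at level $k$.

\emph{Step 4: $\Lc$ is a $\widehat\g$-module.} Let $\mathfrak G$ be the Lie algebra generated by $\af+\widehat\h$ and symbols $y_{i,m}$, subject to these brackets. It acts on $\Lc$ and maps onto $\widehat\g$. It is the sum of $\af+\widehat\h$ and the subalgebra generated by the $y_{i,m}$, because this sum is stable under brackets with the generators. So every finite weight of the kernel $\mathfrak r$ of $\mathfrak G\to\widehat\g$ is a nonzero sum of simple roots.

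By \eqref{parab}, the subspace $\Lc_e$ of energy $e$ is finite-dimensional. The image in $\operatorname{Hom}(\Lc_e,\Lc_{e'})$ of the corresponding homogeneous part of $\mathfrak r$ is stable under brackets with $x_i[0]$ and $y_{i,0}$, which generate a copy of $\mathfrak{sl}_2$. Its set of finite weights is therefore invariant under the Weyl group. As all these weights are positive, the set is empty. Hence $\mathfrak r$ acts as zero.

\emph{Step 5: $\Lc\cong L(\Lambda)$.} By \eqref{parab}, the weights of $\Lc$ lie in a paraboloid. So $\Lc$ belongs to the category $\mathcal O$, and real root vectors act locally nilpotently. Hence $\Lc$ is completely reducible \cite[Theorem 10.7]{K}. The vector $u$ is killed by $\mathfrak n_-\otimes t\CC[t]$. It is killed by $x_i[0]^{\lambda_i+1}$, and so also by $y_{i,0}$. Thus it is a highest weight vector, and $\Lc=L(\Lambda)\oplus\Lc'$ with $u\in L(\Lambda)$. By \eqref{Adef}, the bijection $A_i$ preserves both summands, and hence so does $A_i^{-1}$. Therefore every basis vector of $\Lc$ lies in $L(\Lambda)$, and $\Lc'=0$.
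\end{proof}

\section{Parafermionic bases}

Let $R$ be any commutative ring with a chosen invertible element $v$, and let $L_R=R\otimes_\A L_\A$ be the Weyl module. By Theorem \ref{main}, $L_R$ is a free module over $R[Q^\vee]\otimes_\A\Hc$ with basis $b_Su$, $S\in\Cc'(\Lambda)$.

\subsection{Vacuum space and Heisenberg coinvariants}
Put
\begin{gather*}
L_R^{\mathrm{vac}}=\{u'\in L_R\mid H_i^+(z)u'=u'\text{ for all }i\},\qquad\Omega_R=L_R\Big/\sum_{i,m}P_{i,m}L_R,\\
\mathsf D_m=\det\big([a_{ij}]_{v_i^m}\big)\prod_{j=1}^l[k_j]_{v_j^m}\qquad(m\geq1).
\end{gather*}

\begin{thm}\label{vac}
The images of the vectors $T_\mu b_Su$, with $\mu\in Q^\vee$ and $S\in\Cc'(\Lambda)$, form an $R$-basis of $\Omega_R$. If all $\mathsf D_m$ are invertible in $R$, then the natural map $L_R^{\mathrm{vac}}\to\Omega_R$ is an isomorphism. If $R$ is a field, this condition is also necessary.
\end{thm}

\begin{proof}
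The first statement follows from Theorem \ref{main}. That theorem also shows that $\Hc u$ is a direct summand of $L_\A$, so it is stable under $\Hc^+$. In each degree $e$, pair $\Hc^+$ with $\Hc$ by $\langle g,h\rangle u=ghu$.

We compute the Gram determinant as in \cite{BrK}. In the monomials in the $h_i(\pm m)$, the Gram matrix is block diagonal. Its blocks come from tensor products of symmetric powers of the matrices $([a_{ij}]_{v_i^m}[k_j]_{v_j^m})$ in \eqref{hh}. If these matrices are replaced by identity matrices, the pairing becomes, up to a unit, the Hall pairing on the $l$-th tensor power of the ring of symmetric functions, which is unimodular. Hence the Gram determinant in integral bases is a unit times a product of positive powers of $\mathsf D_1,\dots,\mathsf D_e$.

Let $\A'=\A[\mathsf D_1^{-1},\mathsf D_2^{-1},\dots]$ and $u'\in L_{\A'}$. Over $\QQ(v)$ the Lepowsky--Wilson theorem gives $u'=\sum_{h\in B_\Hc}h\,u_h$ with vacuum vectors $u_h$. If $h$ has the largest degree that occurs, then the dual element of $\A'\otimes\Hc^+$ sends $u'$ to $u_h$. So $u_h\in L_{\A'}$, and by induction this holds for all $h$. Thus $L_{\A'}=\Hc\otimes L^{\mathrm{vac}}_{\A'}$, with $\Hc^+$ acting on the first factor. This decomposition passes to every $\A'$-algebra $R$. As the pairing is perfect over $R$, the second factor is $L_R^{\mathrm{vac}}$. This proves the second statement.

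Suppose that $R$ is a field and some $\mathsf D_m$ vanishes. Take a nonzero element $h\in R\otimes\Hc$ of least degree in the radical of the pairing. By minimality $hu$ is a vacuum vector. It is nonzero by Theorem \ref{main}, and its image in $\Omega_R$ is zero.
\end{proof}

At $v=1$ the condition says that $k_1\cdots k_l\det(a_{ij})$ is invertible in $R$. For $R=\CC$ the composite $L_R\to\Omega_R\cong L_R^{\mathrm{vac}}$ is the $\mathcal Z$-algebra projection of \cite{G2,BKP}.

\subsection{Parafermionic space and its character}
Define the \emph{parafermionic space} over $R$ as
$$
\mathcal P_R(\Lambda)=\Omega_R\Big/\sum_{\mu\in Q^\vee}(T_\mu-1)\Omega_R .
$$
It is isomorphic to the sum of the finite weight spaces of $\Omega_R$ over a set of representatives modulo $\kappa Q^\vee$. By Theorem \ref{vac}, for $R=\CC$ and $v=1$ it is thus the space studied in \cite{BKP}. Give a vector of finite weight $\xi$ and energy $e$ the degree $e-(|\xi|^2-|\lambda|^2)/2\kappa$. This is its conformal energy relative to $u$. Translations preserve the degree, so it grades $\mathcal P_R(\Lambda)$. The first statement of Theorem \ref{vac} and \eqref{Delta} now give the following.

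\begin{thm}\label{para}
For every dominant integral weight $\Lambda$ of positive level and every $R$, the images of the vectors $b_Su$, $S\in\Cc'(\Lambda)$, form an $R$-basis of $\mathcal P_R(\Lambda)$. In particular, its character
$$
\ch\mathcal P_R(\Lambda)=\sum_{S\in\Cc'(\Lambda)}q^{\Delta(S)}
$$
is the same for all nonzero $R$ and all $v$.
\end{thm}

For $\Lambda=k\Lambda_0$, admissibility just means that all riggings are nonnegative. Summing over them gives the Kuniba--Nakanishi--Suzuki formula
$$
\ch\mathcal P_R(k\Lambda_0)=\sum_{(p_a)}\frac{q^{\frac12\sum_{a,b}\left(K_{ab}-n_an_b(\al_{i_a},\al_{i_b})/\kappa\right)p_ap_b}}{\prod_a(q;q)_{p_a}},
$$
where $a,b$ run over the pairs $(i,n)$ with $1\leq n<k_i$, and $p_a\geq0$. In this case, at $v=1$ and for a suitable order, the $b_S$ are the monomials of \cite{BKP}, up to factorials and the Chevalley involution of $\g$.

\begin{rem}
For other highest weights our monomials differ from those of \cite{BKP}, because we apply negative rather than positive currents to $u$. We have not used the results of \cite{BKP} for these weights. The initial conditions stated in its arXiv version need a correction in at least one case. In the notation of that paper, for type $C_2^{(1)}$ and $\Lambda=2\Lambda_2$ they admit the vector $x_{2\al_2}(0)x_{\al_1}(-1)v_\Lambda$. This vector has weight $\Lambda-\al_0$, so it is zero.
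\end{rem}

\end{document}
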